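\documentclass[reqno,a4paper,oneside]{amsart}
\usepackage{mathptmx,cite,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1.}}
\DeclareMathOperator{\cp}{Cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{The Homeomorphism Problem for Fine Topologies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
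Let $\R^n_{\alpha,p}$ denote $\R^n$ with the fine topology of the Bessel capacity $C_{\alpha,p}$, where $1<p<\infty$ and $0<\alpha p\le n$. Theorem \ref{thm:homeo} states that non-empty open subsets of $\R^n_{\alpha,p}$ and $\R^m_{\beta,q}$ can be homeomorphic only if $(n,\alpha,p)=(m,\beta,q)$. In particular, invariance of dimension holds for Cartan's fine topology. More precisely, by Theorem \ref{thm:embed} the space $\R^n_{\alpha,p}$ embeds into $\R^m_{\beta,q}$ if and only if $p=q$ and, for some $\kappa\in(0,1]$ with $n-\alpha p=\kappa(m-\beta q)$, the metric space $(\R^n,|\cdot|^\kappa)$ has a bi-Lipschitz embedding into $\R^m$. Theorem \ref{thm:point} shows that the filter of fine neighbourhoods of a single point determines $p$ and $\alpha/n$, and nothing more. Finally, by Theorem \ref{thm:carnot}, a Carnot group is determined by its $p$-fine topology if $p$ is less than its homogeneous dimension. These results are derived from two abstract theorems (Theorems \ref{thm:exp} and \ref{thm:dist}) on arbitrary injections which preserve thinness.
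\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $1<p<\infty$ and $0<\alpha p\le n$, and let $C_{\alpha,p}$ be the Bessel capacity on $\R^n$. A set $E\subset\R^n$ is called $(\alpha,p)$-thin at $x$ if
\[
 \int_0^1\left(\frac{C_{\alpha,p}(E\cap B(x,t))}{t^{n-\alpha p}}\right)^{1/(p-1)}\frac{dt}{t}<\infty ,
\]
and a set $U$ is called finely open if its complement is thin at each point of $U$. We write $\R^n_{\alpha,p}$ for the resulting topological space. Its countable subsets are closed, so its compact subsets are finite and its paths are constant. The usual invariants of algebraic topology therefore cannot tell these spaces apart.

The theorem on the {\em invariance of dimension} (Luitzen Brouwer \cite{Br1}) says that $\R^n$ and $\R^m$, with their Euclidean topologies, are homeomorphic only if $n=m$. The {\em fine topology} of $\R^n_{1,2}$ (Henri Cartan \cite{Ca}) is the coarsest topology in which all superharmonic functions are continuous. The general spaces $\R^n_{\alpha,p}$ go back to Norman Meyers \cite{Me}, and their main properties were established by Lars Inge Hedberg and Thomas Wolff in 1983 \cite{HW}. Juha Heinonen, Tero Kilpel\"ainen and Olli Martio showed in 1989 \cite{HKM} that $\R^n_{1,p}$ plays the role of Cartan's topology for the $p$-Laplace equation. Connectedness properties were studied by Bent Fuglede in 1971 \cite{Fu}, by David Adams and John Lewis in 1985 \cite{AL} and by Heinonen, Kilpel\"ainen and Jan Mal\'y in 1990 \cite{HKMa}.

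The closest earlier result is due to Adams and Hedberg, who determined in 1984 \cite{AH84} all inclusions among the $(\alpha,p)$-fine topologies on a fixed $\R^n$. In particular, these topologies are pairwise different. Anders Bj\"orn, Jana Bj\"orn and Minhyun Kim used this in 2026 \cite{BBK} to compare regular boundary points for fractional $p$-Laplace equations. These results concern the identity map. Other mappings have been studied under analytic hypotheses. For instance, Visa Latvala proved in 1997 \cite{La} that non-constant harmonic morphisms of $p$-Laplace type are finely continuous and finely open. We know of no earlier result which decides whether Cartan's topologies on $\R^3$ and $\R^4$ are homeomorphic.

Here we solve the homeomorphism problem for the whole family $\R^n_{\alpha,p}$: no two of these spaces are homeomorphic, not even locally. We also characterize the pairs for which an embedding exists. For Cartan's topologies the outcome is stronger than in Brouwer's theorem, since $\R^n_{1,2}$ embeds into $\R^m_{1,2}$ neither for $m<n$ nor for $m>n$.

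A fine embedding is not assumed to be continuous in the Euclidean sense, and preservation of thinness is a purely qualitative hypothesis. We first turn it into an inequality between Wiener sums. The central step is to show that the mapping cannot scatter a small ball over many annuli of the target: a definite portion of the volume has to arrive in a single annulus. On this portion the capacity of every set can be compared with the capacity of its image. Looking at the portion from one point we recover $p$ and $\alpha/n$. Looking at it from several points we recover ratios of distances, and with them $n$ if $\alpha p<n$. For $\alpha p=n$ the dimension is found by a separate topological argument.

Section \ref{sec:pre} contains the definitions and the preparatory estimates, Section \ref{sec:abs} the two abstract theorems, Section \ref{sec:app} their applications and Section \ref{sec:ex} some examples. In more detail, Subsections \ref{ss:spaces}--\ref{ss:lower} introduce capacity spaces and their Wiener sums and give lower bounds for the capacity. Our two classes of examples are treated in Subsections \ref{ss:bessel} and \ref{ss:carnot}, and fine embeddings are defined in Subsection \ref{ss:emb}. After a blow-up argument in Subsection \ref{ss:blow} we consider embeddings in Subsection \ref{ss:embed} (Theorem \ref{thm:embed}), homeomorphisms in Subsection \ref{ss:homeo} (Theorems \ref{thm:homeo} and \ref{thm:qc}), the neighbourhoods of one point in Subsection \ref{ss:point} (Theorem \ref{thm:point}) and Carnot groups in Subsection \ref{ss:groups} (Theorem \ref{thm:carnot}).

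\section{Setting and Preliminaries}\label{sec:pre}

Balls are open, and a set is called $r$-separated if any two of its points have distance at least $r$. We write $a\lesssim b$ if $a\le Cb$, and $a\approx b$ if $a\lesssim b\lesssim a$. Unless more is said, the positive constants $c$ and $C$ depend only on the spaces under consideration.

\subsection{Capacity Spaces}\label{ss:spaces}

Let $0\le s<Q$ and $\theta>0$. For $0<r<1$ put
\[
 g(r):=\int_r^1 t^{-s\theta}\,\frac{dt}{t},\qquad h(r):=g(r)^{-1/\theta}.
\]
Then $h$ is an increasing bijection of $(0,1)$ onto $(0,\infty)$. If $s>0$, then $h(r)\approx r^s$ for $r\le1/2$. If $s=0$, then $h(r)=(\log 1/r)^{-1/\theta}$. In both cases we have, with $\bar s:=(s+Q)/2<Q$,
\begin{align}
 \lim_{r\to0}h(\lambda r)/h(r)&=\lambda^s &&\text{for }\lambda>0,\label{eq:h1}\\
 h(\rho)/h(R)&\gtrsim(\rho/R)^{\bar s} &&\text{for }0<\rho\le R\le1/2.\label{eq:h2}
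\end{align}

Every Borel measure is extended to arbitrary sets as an outer measure, by taking the infimum over Borel supersets. A set $E$ of finite outer measure has a {\em hull}, that is, a Borel superset $H$ of the same measure. Then $E\cap T$ and $H\cap T$ have the same measure for every Borel set $T$.

\begin{definition}
A {\em capacity space of type $(Q,s,\theta)$} is a separable metric space $(X,d)$ with a Borel measure $E\mapsto|E|$ and a monotone, finitely subadditive function $\cp$, defined on all subsets of $X$ and with values in $[0,\infty]$, such that the following holds.
\begin{itemize}
\item[(C0)] $|B(x,r)|\approx r^Q$ for $x\in X$ and $0<r\le1$.
\item[(C1)] $\cp(B(x,r))\lesssim h(r)$ for $x\in X$ and $0<r\le1/2$.
\item[(C2)] There is $\tau>0$, with $\tau=\theta$ if $s=0$, such that every finite Borel measure $\nu$ with
\[
 \int_0^1\Big(t^{-s}\sup_{x\in X}\nu(B(x,t))\Big)^{\tau}\frac{dt}{t}\le1
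\]
satisfies $\nu(E)\lesssim\cp(E)$ for all $E\subset X$.
\end{itemize}
A set $E\subset X$ is {\em thin} at $x$ if
\[
 \int_0^{1/2}\big(t^{-s}\cp(E\cap B(x,t))\big)^\theta\,\frac{dt}{t}<\infty .
\]
A set $U$ is {\em finely open} if $X\setminus U$ is thin at each point of $U$.
\end{definition}

Points have capacity zero, and finite unions of sets thin at $x$ are thin at $x$. We use (C0) without comment to count the points of separated sets.

\subsection{Wiener Sums}

For $j\ge0$ define $r_j\in(0,1/2]$ by $h(r_j)=2^{-j}h(1/2)$. The {\em annuli} about $x$ are the sets $A_j(x):=B(x,r_j)\setminus B(x,r_{j+1})$, and the {\em Wiener sum} of $E$ at $x$ is
\[
 \sigma_x(E):=\sum_{j\ge0}\big(2^j\cp(E\cap A_j(x))\big)^\theta .
\]
Observe that $\sigma_x(\bigcup_kE_k)=\sum_k\sigma_x(E_k)$ if no annulus about $x$ meets two of the sets $E_k$.

\begin{lemma}\label{lem:sigma}
Let $x\in X$ and $E\subset X$.
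\begin{enumerate}
\item $E$ is thin at $x$ if and only if $\sigma_x(E)<\infty$. In this case $\cp(E\cap B(x,t))=o(h(t))$ as $t\to0$.
\item If $E\subset B(x,t)$ and $t\le1/2$, then $\sigma_x(E)\gtrsim\cp(E)^\theta g(t)$.
\item If $0<d(x,y)\le1/4$ and $E\subset B(y,d(x,y)/2)$, then $\sigma_x(E)\approx\cp(E)^\theta g(d(x,y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a_j:=2^j\cp(E\cap A_j(x))$ and $b_j:=2^j\cp(E\cap B(x,r_j))$. Subadditivity and (C1) give
\[
 a_j\le b_j\le\sum_{i\ge j}2^{j-i}a_i .
\]
Hence $\sum a_j^\theta\approx\sum b_j^\theta$, by Young's inequality if $\theta\ge1$ and by the subadditivity of $t\mapsto t^\theta$ otherwise. Since $g(r_{j+1})-g(r_j)\approx2^{j\theta}$, the part of the Wiener integral over $(r_{j+1},r_j)$ lies between $cb_{j+1}^\theta$ and $Cb_j^\theta$. This proves (1). For (2) use $\sigma_x(E)\gtrsim b_j^\theta$, where $r_{j+1}<t\le r_j$. The lower bound in (3) follows from (2) and \eqref{eq:h2}. For the upper bound note that $E$ meets $A_j(x)$ only if $r_j>d(x,y)/2$, and sum a geometric series.
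\end{proof}

\subsection{Lower Bounds for the Capacity}\label{ss:lower}

The second part of the next lemma is a form of the effect, familiar from homogenization (Cioranescu and Murat \cite{CM}), that many small and well separated obstacles can have the capacity of the ball which contains them.

\begin{lemma}\label{lem:lower}
Let $E\subset X$ have finite outer measure.
\begin{enumerate}
\item If $0<\rho\le1/2$ and $|E|\ge\rho^Q$, then $\cp(E)\gtrsim h(\rho)$.
\item Let $0<R\le1/4$ and $\eps,a\in(0,1]$, and define $\rho$ by $h(\rho)=\eps^Qh(R)$. Let $Z$ be an $\eps R$-separated subset of a ball of radius $R$. If $|E\cap B(z,\eps R)|\ge a\rho^Q$ for all $z\in Z$, then
\[
 \cp(E)\gtrsim a\,\eps^Q\,\#Z\;h(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $0<r\le1/2$ let $\omega_r(t):=h(r)\min\{1,(t/r)^Q\}$. Splitting the integral at $t=r$ we find
\begin{equation}\label{eq:omega}
 \int_0^1\big(t^{-s}\omega_r(t)\big)^\tau\frac{dt}{t}\lesssim1 .
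\end{equation}
For $s=0$ the integral equals $h(r)^\theta((Q\theta)^{-1}+\log1/r)$.

(1) Let $\nu$ be the measure of total mass $h(\rho)$ which is uniformly distributed on a hull of $E$. Then $\nu(B(x,t))\lesssim\omega_\rho(t)$. By \eqref{eq:omega} we can apply (C2) to $c\nu$, and $\nu(E)=h(\rho)$.

(2) Let $\nu_z$ be the uniform probability measure on a hull of $E\cap B(z,\eps R)$ contained in $B(z,\eps R)$, and let $\nu:=ah(\rho)\sum_z\nu_z$. If $t\le\eps R$, then $B(x,t)$ meets boundedly many of the balls $B(z,\eps R)$, so $\nu(B(x,t))\lesssim\omega_\rho(t)$. If $t>\eps R$, then it meets at most $C\eps^{-Q}\min\{1,(t/R)^Q\}$ of them, so $\nu(B(x,t))\lesssim\omega_R(t)$. Again (C2) applies to $c\nu$, and $\nu(E)=ah(\rho)\#Z$.
\end{proof}

\begin{remark}\label{rem:rho}
By \eqref{eq:h2} the radius $\rho$ in part (2) satisfies $\rho\lesssim\eps^{Q/\bar s}R$. Hence $\rho/(\eps R)\to0$ as $\eps\to0$, uniformly in $R$. Moreover, part (1) and Lemma \ref{lem:sigma}(1) show that a non-empty finely open set has positive outer measure.
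\end{remark}

\subsection{Bessel Capacities}\label{ss:bessel}

Let $1<p<\infty$ and $0<\alpha p\le n$, and put $s:=n-\alpha p$ and $\theta:=1/(p-1)$. With the Bessel kernel $G_\alpha$ let
\[
 \cp(E):=C_{\alpha,p}(E)=\inf\big\{\|f\|_p^p: f\ge0,\ G_\alpha*f\ge1\text{ on }E\big\}.
\]
For a finite Borel measure $\mu$ define
\[
 \cE(\mu):=\sum_P\ell(P)^{-s\theta}\mu(P)^{1+\theta},\qquad e_\mu(t):=\int\mu(B(x,t))^\theta\,d\mu(x),
\]
where $P$ runs through the half-open dyadic cubes of side length $\ell(P)\le1$. The number $e_\mu(t)$ is comparable to the sum of $\mu(P)^{1+\theta}$ over the cubes $P$ of any grid whose mesh is comparable to $t$. Therefore
\begin{equation}\label{eq:energy}
 \cE(\mu)\approx\int_0^1t^{-s\theta}e_\mu(t)\,\frac{dt}{t}.
\end{equation}

\begin{theorem}[{Meyers \cite{Me}, Hedberg and Wolff \cite{HW}; see \cite[Sections 2.3, 2.5, 4.5, 5.1, 6.3, 6.4]{AH}}]\label{thm:known}
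The following holds.
\begin{enumerate}
\item $\cp$ is countably subadditive, $\cp(E)=\inf\{\cp(O):O\supset E\text{ open}\}$, and $\cp(B(x,r))\approx h(r)$ for $r\le1/2$.
\item {\rm(Duality and Wolff's inequality)} For every Borel set $E$ we have $\cp(E)\approx\sup_\mu\cE(\mu)^{-1/\theta}$, where $\mu$ runs through the probability measures concentrated on $E$.
\item A point $x\notin E$ lies outside the fine closure of $E$ if and only if $E$ is thin at $x$.
\item {\rm(Choquet property)} For every finely open set $W$ and every $\eps>0$ there is an open set $O\supset W$ with $\cp(O\setminus W)<\eps$.
\end{enumerate}
\end{theorem}

\begin{example}
With Lebesgue measure and $C_{\alpha,p}$, the space $\R^n$ is a capacity space of type $(n,s,\theta)$. Indeed, let $\nu$ be as in (C2) with $\tau=\theta$, and let $O$ be open with $\nu(O)>0$. By \eqref{eq:energy} the normalized restriction $\mu$ of $\nu$ to $O$ satisfies $\cE(\mu)\lesssim\nu(O)^{-\theta}$. Hence $\nu(O)\lesssim\cp(O)$.
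\end{example}

\begin{lemma}\label{lem:dust}
Let $A\subset\R^n$ be bounded with $a:=\cp(A)>0$, and let $L\in\N$. Then there are sets $A_1,\dots,A_L\subset A$ such that
\[
 \cp(A_l)\le5a/L\quad\text{for all }l,\qquad\cp(A_1\cup\dots\cup A_L)\gtrsim a .
\]
\end{lemma}

\begin{proof}
Our sets will have the form $A\cap W$, where $W$ is a finite union of dyadic cubes. For each of the countably many such $W$ choose a Borel set $H_W\supset A\cap W$ of the same capacity. Replacing $A$ by the intersection of $\bigcap_W(H_W\cup W^c)$ with a large ball changes none of the numbers $\cp(A\cap W)$. So we may assume that $A$ is a Borel set.

Take a probability measure $\mu$ on $A$ with $\cE(\mu)\lesssim a^{-\theta}$. Let $T$ run through the dyadic cubes of side length $2^{-k}$ with $\mu(T)>0$, where $k$ is so large that $a_T:=\cp(A\cap T)\le a/(16L)$. By Theorem \ref{thm:known}(2) we have $a_T>0$ and $\mu(T)^{1+\theta}a_T^{-\theta}\lesssim\cE(\mu|_T)$, and there are probability measures $\nu_T$ on $A\cap T$ with $\cE(\nu_T)\lesssim a_T^{-\theta}$. Select the cubes $T$ independently, with probabilities $\pi_T:=\min\{1,a\mu(T)/a_T\}$. Put
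\[
 \xi_T:=\mu(T)/\pi_T=\max\{\mu(T),a_T/a\}
\]
if $T$ is selected and $\xi_T:=0$ otherwise, and let $\nu:=\sum_T\xi_T\nu_T$.

The total mass of $\nu$ has mean $1$ and variance at most $\sum_T\mu(T)a_T/a\le1/16$. The sum $S$ of the numbers $a_T$ over the selected cubes has mean at most $a$. For independent non-negative random variables $\zeta_i$, Rosenthal's inequality \cite{Ro} reads
\[
 \Ex\Big(\sum\zeta_i\Big)^{1+\theta}\lesssim\Big(\sum\Ex\zeta_i\Big)^{1+\theta}+\sum\Ex\zeta_i^{1+\theta}.
\]
For dyadic cubes $P$ with $\ell(P)\ge2^{-k}$ it gives
\[
 \Ex\,\nu(P)^{1+\theta}\lesssim\mu(P)^{1+\theta}+\sum_T\nu_T(P)^{1+\theta}\,\Ex\,\xi_T^{1+\theta}.
\]
This also holds for smaller $P$, which meet at most one $T$. Summing over $P$ we obtain
\begin{align*}
 \Ex\,\cE(\nu)&\lesssim\cE(\mu)+\sum_T\mu(T)\max\{\mu(T),a_T/a\}^\theta a_T^{-\theta}\\
 &\lesssim\cE(\mu)+\sum_T\cE(\mu|_T)+a^{-\theta}\lesssim a^{-\theta},
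\end{align*}
because $\sum_T\cE(\mu|_T)\le\cE(\mu)$. For a suitable $C$, each of the inequalities $\nu(\R^n)\ge1/2$, $S\le4a$ and $\cE(\nu)\le Ca^{-\theta}$ thus fails with probability at most $1/4$. Fix a selection for which all three hold. Then the union of the selected sets $A\cap T$ has capacity at least $ca$. Finally, distribute the selected cubes into $L$ groups such that $\sum a_T\le4a/L+a/(16L)$ in each group.
\end{proof}

The next lemma transports capacity between different dimensions. Arguments of this kind are used by Benjamini and Peres \cite{BP} and by Arcozzi, Rochberg, Sawyer and Wick \cite{ARSW} to pass between trees and metric spaces. Primes refer to $C_{\beta,p}$ on $\R^m$, so that $s'=m-\beta p$.

\begin{lemma}\label{lem:transport}
Let $\kappa>0$ and $s=\kappa s'$. Let $A\subset\R^n$ be a Borel set and let $f:A\to\R^m$ be a Borel map with the following property.
\begin{itemize}
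\item[(R$_\kappa$)] There is $N$ such that, for $0<t\le1$, the preimage of each set of diameter at most $t^\kappa$ is covered by $N$ sets of diameter at most $t$.
\end{itemize}
Then $\cp(E)\lesssim\cp'(f(E))$ for all $E\subset A$, with a constant depending on $N$ and $\kappa$. If moreover $|f(y)-x'|\le C|y-x|^\kappa$ for all $y\in A$, and $f(E)$ is thin at $x'$, then $E$ is thin at $x$.
\end{lemma}

\begin{proof}
Let $\mu$ be a probability measure on $A$. Let $P$ and $P'$ run through grids of mesh $t$ in $\R^n$ and of mesh $t^\kappa$ in $\R^m$. Each $f^{-1}(P')$ meets boundedly many $P$, so
\[
 \sum_{P'}\mu(f^{-1}(P'))^{1+\theta}\lesssim\sum_{P,P'}\mu(P\cap f^{-1}(P'))^{1+\theta}\le\sum_P\mu(P)^{1+\theta}.
\]
Thus $e_{f_*\mu}(t^\kappa)\lesssim e_\mu(t)$, and $\cE'(f_*\mu)\lesssim\cE(\mu)$ by \eqref{eq:energy}. Hence $\cp(f^{-1}(O))\lesssim\cp'(O)$ for every open $O\supset f(E)$, which is the first assertion. Under the additional hypothesis it yields $\cp(E\cap B(x,t))\lesssim\cp'(f(E)\cap B(x',Ct^\kappa))$, and a substitution in the Wiener integral gives the second.
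\end{proof}

\subsection{Carnot Groups}\label{ss:carnot}

A Carnot group $G$ is a simply connected nilpotent Lie group whose Lie algebra has a stratification $V_1\oplus\dots\oplus V_k$. We equip it with Haar measure and a Carnot--Carath\'eodory distance. This distance is geodesic and left invariant, and the dilations $\Delta_\lambda$ multiply it by $\lambda$. Balls of radius $r$ have measure $cr^Q$, where $Q=\sum_i i\dim V_i$ is the homogeneous dimension. The abelian Carnot groups are the spaces $\R^n$. For the Poincar\'e and Sobolev inequalities on $G$ see Jerison \cite{Je} and Haj{\l}asz and Koskela \cite[Section 11]{HK}.

Let $1<p<Q$. The $p$-capacity $\cp(E)$ is the infimum of $\int(|u|^p+|\nabla_Hu|^p)$ over all horizontal Sobolev functions $u$ with $u\ge1$ almost everywhere on a neighbourhood of $E$.

\begin{lemma}\label{lem:carnot}
With the $p$-capacity, $G$ is a capacity space of type $(Q,Q-p,1/(p-1))$.
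\end{lemma}

\begin{proof}
A Lipschitz cut-off function gives (C1). We verify (C2) with $\tau=1/p$. Let $\nu\ne0$ be as in (C2), and put $\omega(t):=\sup_x\nu(B(x,t))$ and $t_k:=2^{-k}$. Since $\omega$ is increasing, $\sum_{k\ge4}(t_k^{-s}\omega(5t_k))^{1/p}\lesssim1$. Let $u\ge1$ on an open set $O$ and let $\mu$ be the measure with density $|u|^p+|\nabla_Hu|^p$. For $x\in O$ we compare the means of $u$ over the balls $B(x,t_k)$ by the Poincar\'e inequality and get
\[
 1\lesssim\sum_{k\ge4}\big(t_k^{-s}\mu(B(x,t_k))\big)^{1/p}.
\]
So $\omega(5t_k)\lesssim\mu(B(x,t_k))$ for some $k=k(x)$. The $5r$-covering lemma now gives $\nu(O)\lesssim\mu(G)$.
\end{proof}

Since $p<Q$, the Sobolev inequality shows that for $E\subset B(x,t)$ and $t\le1$ the number $\cp(E)$ is comparable to the variational capacity of $E$ relative to $B(x,2t)$. Our notion of thinness therefore agrees with that of Bj\"orn, Bj\"orn and Latvala \cite{BBL}. By \cite[Theorems 1.1 and 1.2]{BBL} the resulting {\em $p$-fine topology} is the coarsest one making all $p$-superharmonic functions continuous, and statement (3) of Theorem \ref{thm:known} holds in $G$.

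\subsection{Fine Embeddings}\label{ss:emb}

From now on $X$ and $Y$ are capacity spaces of types $(Q,s,\theta)$ and $(Q',s',\theta')$. Objects which belong to $Y$ carry a prime.

\begin{definition}
Let $x\in X$ and $x'\in Y$. An injection $\ph:D\to Y$, where $D\subset X$, {\em preserves thinness at $(x,x')$} if $X\setminus D$ is thin at $x$ and if for all $E\subset D$
\[
 E\text{ is thin at }x\quad\Longleftrightarrow\quad\ph(E)\text{ is thin at }x'.
\]
An injection $\ph:U\to Y$, where $U\subset X$ is non-empty and finely open, is a {\em fine embedding} if it preserves thinness at $(x,\ph(x))$ for every $x\in U$.
\end{definition}

No measurability of $\ph$ is required. In both classes of examples thinness describes the fine closure. There the fine embeddings are exactly the topological embeddings with respect to the fine topologies.

\section{Abstract Rigidity Theorems}\label{sec:abs}

In this section we show that an injection which preserves thinness imposes relations between the types of $X$ and $Y$, and that a fine embedding preserves ratios of the values of $g$.

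\begin{definition}
Let $\ph:D\to Y$ preserve thinness at $(x,x')$. A set $E\subset D$ is {\em $r$-small} if
\[
 E\subset B(x,r),\quad\ph(E)\subset B(x',r),\quad\dist(x,E)>0,\quad\dist(x',\ph(E))>0 .
\]
We say that {\em condition $(M,\delta,r)$} holds at $(x,x')$ if for every $r$-small set $E$ the numbers $\sigma:=\sigma_x(E)$ and $\sigma':=\sigma'_{x'}(\ph(E))$ satisfy
\[
 \min\{\sigma,\sigma'\}\le1/M\quad\Longrightarrow\quad\max\{\sigma,\sigma'\}\le M\min\{\sigma,\sigma'\}+\delta .
\]
We call $M\in\N$ a {\em bound} at $(x,x')$ if for every $\delta>0$ there is $r>0$ such that condition $(M,\delta,r)$ holds.
\end{definition}

The following gliding hump argument is of the kind used to compare modular sequence spaces; see Musielak \cite[\S8]{Mu}.

\begin{lemma}[Automatic boundedness]\label{lem:bound}
If $\ph$ preserves thinness at $(x,x')$, then there is a bound at $(x,x')$.
\end{lemma}

\begin{proof}
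We claim that there is $k\in\N$ with the following property: for each $\delta>0$ there is $r>0$ such that $\sigma'\le2^k\sigma+\delta$ for all $r$-small sets with $\sigma\le2^{-k}$. Otherwise there are numbers $\delta_k>0$ such that, for every $k$ and every $r$, some $r$-small set satisfies
\begin{equation}\label{eq:hump}
 \sigma\le2^{-k}\qquad\text{and}\qquad\sigma'>2^k\sigma+\delta_k .
\end{equation}
Choose such sets one after another, each time with $r$ so small that the new set shares no annulus about $x$ with the earlier sets and its image shares no annulus about $x'$ with the earlier images. Start with $k=1$, and pass from $k$ to $k+1$ as soon as the values $\sigma'$ of the sets chosen for $k$ add up to at least $1$. This happens after finitely many steps. By \eqref{eq:hump} the values $\sigma$ of these sets, the last one omitted, add up to at most $2^{-k}$, and the last one contributes at most $2^{-k}$. The union $E$ of all chosen sets therefore has $\sigma_x(E)\le2$ and $\sigma'_{x'}(\ph(E))=\infty$. By Lemma \ref{lem:sigma}(1) this is impossible.

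The same argument applies with $\sigma$ and $\sigma'$ interchanged. The larger of the two numbers $2^k$ so obtained is a bound.
\end{proof}

In the rest of this section constants may depend on a bound $M$, but not otherwise on $\ph$, $x$ or $x'$.

\begin{lemma}[Concentration]\label{lem:conc}
Let $\ph:D\to Y$ preserve thinness at $(x,x')$ with bound $M$, and let $0<\delta\le1/8$. Then there is $t_0\in(0,1/4]$, depending on all these data, such that for every $t\in(0,t_0]$ there are a set $E\subset D\cap B(x,t)$ and radii $R\le t$ and $R'\le\delta$ with the following properties.
\begin{enumerate}
\item $E$ lies in a ball of radius $R$, $|E|\gtrsim R^Q$ and $\cp(E)\approx h(R)\approx h(t)$.
\item $\ph(E)\subset B(x',R')$ and $\cp'(\ph(E))\approx h'(R')$.
\item For every $F\subset E$ the numbers
\[
 k(F):=\Big(\frac{\cp(F)}{h(R)}\Big)^{\theta},\qquad k'(F):=\Big(\frac{\cp'(\ph(F))}{h'(R')}\Big)^{\theta'}
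\]
satisfy $k(F)\lesssim k'(F)+\delta$ and $k'(F)\lesssim k(F)+\delta$.
\end{enumerate}
The implied constants do not depend on $\delta$ or $t$.
\end{lemma}

\begin{proof}
The statement becomes stronger when $\delta$ decreases, so we may assume that $\delta$ is small in terms of $M$.

\step{1} {\em A ball with a small Wiener sum.} By (C0) there is a point $w$ with $ct\le d(x,w)<t/2$. Define $R$ by $h(R)=\gamma h(d(x,w))$ and put $B:=B(w,R)$. If the constant $\gamma=\gamma(M)$ is small enough, then $R\le d(x,w)/2$ by \eqref{eq:h2}. Thus $B\subset B(x,t)$, and Lemma \ref{lem:sigma}(3) and (C1) give
\begin{equation}\label{eq:ball}
 h(R)\approx h(t),\qquad\sigma_x(B)\le1/M,\qquad\sigma_x(F)\approx k(F)\quad\text{for }F\subset B .
\end{equation}

\step{2} {\em Decomposition according to the annuli in $Y$.} Let $L\ge2M$ be an integer, to be fixed in Step 3 in terms of $M$. The constants in Steps 2 and 3 do not depend on $L$. By Remark \ref{rem:rho} there is $\eps=\eps(L)\in(0,1/2]$ such that the radius $\rho$ given by $h(\rho)=\eps^Qh(R)$ satisfies $\rho^Q\le|B(z,\eps R)|/(4L)$ for all $z\in X$. Let $Z$ be a maximal $\eps R$-separated subset of $B(w,R/2)$. Then $\#Z\approx\eps^{-Q}$, and the balls $B_z:=B(z,\eps R)$, $z\in Z$, lie in $B$.

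Choose $r=r'_{i_0}\le\delta$ such that condition $(M,\min\{\delta,1/L\},r)$ holds, and assume $t\le r$. The set
\[
 N:=X\setminus\ph^{-1}\big(B(x',r)\setminus\{x'\}\big)
\]
is thin at $x$, because $X\setminus D$ is thin at $x$ and $\ph(N\cap D)$ is thin at $x'$. By Lemma \ref{lem:sigma}(1) we have $\cp(N\cap B)=o(h(R))$ as $t\to0$. Lemma \ref{lem:lower}(1) and \eqref{eq:h2} then give $|N\cap B|=o(R^Q)$. So for small $t$ we have $|N\cap B|<|B_z|/2$ for all $z\in Z$.

The sets $E_i:=B\cap\ph^{-1}(A'_i(x'))$, $i\ge i_0$, cover $B\setminus N$. Let $H_i$ be a hull of $E_i$ and put $T_i:=H_i\setminus\bigcup_{j<i}H_j$. There is a finite set $I$ of indices such that
\[
 \sum_{i\in I}|T_i\cap B_z|\ge|B_z|/2\qquad\text{for all }z\in Z .
\]
A Borel set which contains $E_i\cap B_z$ contains almost all of $T_i\cap B_z$. Hence
\begin{equation}\label{eq:hull}
 \Big|B_z\cap\bigcup_{i\in J}E_i\Big|\ge\sum_{i\in J}|T_i\cap B_z|\qquad\text{for all }J\subset I .
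\end{equation}

\step{3} {\em One of the sets $E_i$ is large.} Let $\eta:=c_0\eps^{2Q}L^{-2}$ with a small constant $c_0$, and suppose that $|E_i|<\eta R^Q$ for all $i\in I$. Give each $i\in I$ one of $L$ colours, independently and uniformly at random. Let $S_{l,z}$ be the sum of $|T_i\cap B_z|$ over the indices of colour $l$. Its mean is at least $|B_z|/(2L)$, and its variance is at most $\eta R^Q$ times its mean. By Chebyshev's inequality, the probability that $S_{l,z}<|B_z|/(4L)$ is at most $C\eta L\eps^{-Q}$. There are at most $CL\eps^{-Q}$ pairs $(l,z)$. So if $c_0$ is small, there is a colouring with $S_{l,z}\ge|B_z|/(4L)\ge\rho^Q$ for all $l$ and $z$.

Let $G_l$ be the union of the sets $E_i$ of colour $l$. By \eqref{eq:hull} and Lemma \ref{lem:lower}(2) we have $\cp(G_l)\gtrsim h(R)$. Thus, by \eqref{eq:ball},
\[
 \sigma_x(G_l)\ge c_1\qquad\text{for }l=1,\dots,L,
\]
where $c_1>0$ does not depend on $L$. On the other hand, $G:=\bigcup_lG_l$ is $r$-small and $\sigma_x(G)\le1/M$, so $\sigma'_{x'}(\ph(G))\le2$. No annulus about $x'$ meets two of the sets $\ph(G_l)$. Hence $\sigma'_{x'}(\ph(G_l))\le2/L\le1/M$ for some $l$, and for this $l$ we get $\sigma_x(G_l)\le(2M+1)/L$. We fix $L>(2M+1)/c_1$ and arrive at a contradiction.

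\step{4} {\em Conclusion.} Now $L$, $\eps$ and $\eta$ depend only on $M$ and the spaces. Take $i\in I$ with $|E_i|\ge\eta R^Q$, and put $E:=E_i$ and $R':=r'_i$. Then (1) follows from \eqref{eq:ball}, (C1) and Lemma \ref{lem:lower}(1). Every $F\subset E$ is $r$-small with $\sigma_x(F)\le1/M$. Moreover $\sigma'_{x'}(\ph(F))\approx k'(F)$, since $\ph(F)$ lies in the single annulus $A'_i(x')$. Together with \eqref{eq:ball} this gives (3). As $\delta$ is small, (3) with $F=E$ gives the lower bound in (2). The upper bound is (C1).
\end{proof}

\begin{theorem}[Exponent Theorem]\label{thm:exp}
Assume that some injection $\ph:D\to Y$ preserves thinness at some pair $(x,x')$. Then
\[
 \theta\le\theta'\qquad\text{and}\qquad\frac{s'\theta'}{Q'}\le\frac{s\theta}{Q}.
\]
\end{theorem}

\begin{proof}
Fix a bound $M$ by Lemma \ref{lem:bound}. Let $\eps>0$ be small. No constant below depends on $\eps$.

\step{1} {\em The first inequality.} Take $E$, $R$, $R'$ from Lemma \ref{lem:conc} with $\delta:=\eps^{Q\theta}$, and let $B\supset E$ be a ball of radius $R$. Define $\rho$ by $h(\rho)=\eps^Qh(R)$. Then $\rho\le\eps R$ by Remark \ref{rem:rho}. For $a\in(0,1]$ put
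\[
 G:=\{z\in B:|E\cap B(z,\rho)|\ge a\rho^Q\}.
\]
The set $E\setminus G$ is covered by at most $C(R/\rho)^Q$ balls of radius $\rho$ with centres in $E\setminus G$, so $|E\setminus G|\le CaR^Q$. We fix $a$ so small that $|G|\ge|E|/2\gtrsim R^Q$. A maximal $\eps R$-separated subset $Z$ of $G$ then has $\#Z\approx\eps^{-Q}$.

Put $F_z:=E\cap B(z,\rho)$ and $F:=\bigcup_{z\in Z}F_z$. By (C1) we have $k(F_z)\lesssim\eps^{Q\theta}$, and by Lemma \ref{lem:lower}(2) we have $k(F)\gtrsim1$. Lemma \ref{lem:conc}(3) gives $k'(F_z)\lesssim\eps^{Q\theta}$ and $k'(F)\gtrsim1$. Since $\cp'$ is subadditive,
\[
 1\lesssim k'(F)^{1/\theta'}\le\sum_{z\in Z}k'(F_z)^{1/\theta'}\lesssim\eps^{Q(\theta/\theta'-1)} .
\]
Letting $\eps\to0$ we obtain $\theta\le\theta'$.

\step{2} {\em The second inequality.} We may assume $s'>0$. Take $E$, $R$, $R'$ from Lemma \ref{lem:conc} with $\delta:=\eps^{s'\theta'}$. Cover $B(x',R')$ by at most $C\eps^{-Q'}$ balls of radius $\eps R'$. One of them has a preimage $F$ in $E$ with $|F|\gtrsim\eps^{Q'}R^Q$. By (C1) we have $k'(F)\lesssim\eps^{s'\theta'}$, and hence $k(F)\lesssim\eps^{s'\theta'}$. By Lemma \ref{lem:lower}(1) we have $\cp(F)\gtrsim h(c\eps^{Q'/Q}R)$. Since $R\le t$ can be taken as small as we please, \eqref{eq:h1} yields
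\[
 \eps^{s\theta Q'/Q}\lesssim k(F)\lesssim\eps^{s'\theta'} .
\]
Letting $\eps\to0$ we obtain $s\theta Q'/Q\ge s'\theta'$.
\end{proof}

For a fine embedding $\ph:U\to Y$ let $U_M$ be the set of those $x\in U$ for which $M$ is a bound at $(x,\ph(x))$. By Lemma \ref{lem:bound} we have $U=\bigcup_{M\in\N}U_M$.

\begin{theorem}[Distortion Theorem]\label{thm:dist}
Let $\ph:U\to Y$ be a fine embedding, let $M\in\N$ and let $0<\eps<1$. Then $U_M$ is a countable union of sets $S$ with the following properties.
\begin{enumerate}
\item $S$ and $\ph(S)$ have diameter at most $\min\{\eps,1/8\}$.
\item If $x,y,z\in S$, $y\ne x\ne z$ and $\eps\le g(d(x,y))/g(d(x,z))\le1/\eps$, then
\[
 \frac{g'\big(d'(\ph(x),\ph(y))\big)}{g'\big(d'(\ph(x),\ph(z))\big)}\approx\frac{g(d(x,y))}{g(d(x,z))} .
\]
\end{enumerate}
The implied constants depend only on $M$ and the spaces, and not on $\eps$.
\end{theorem}

\begin{proof}
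Let $\lambda>0$ be small in terms of $M$, and put $\delta:=c_0\lambda\eps$, where $c_0>0$ is also small in terms of $M$.

\step{1} {\em The sets $S$.} For $x\in U_M$ choose a positive rational $r(x)\le\min\{\eps,1/8\}$ such that condition $(M,\delta,r(x))$ holds at $(x,\ph(x))$. Then choose a rational $t_0(x)$ as in Lemma \ref{lem:conc}, applied at $(x,\ph(x))$ with $r(x)/2$ in place of $\delta$. Since $X$ and $Y$ are separable, $U_M$ is a countable union of sets $S$ on which $r(x)=r$ and $t_0(x)=t_0$ are constant and for which $\diam S\le\min\{t_0,r/2\}$ and $\diam\ph(S)\le r/2$.

\step{2} {\em A test set near $x$.} Let $x,y,z$ be as in (2). By symmetry we may assume $d(x,y)\le d(x,z)$. Define $t$ by $g(t)=g(d(x,y))/\lambda$. As $\lambda$ is small, $t\le d(x,y)/2\le t_0$. Take $E$ and $R'\le r/2$ from Lemma \ref{lem:conc} for this $t$. Let $v\in\{y,z\}$. Then $E\subset B(v,r)$, $\ph(E)\subset B(\ph(v),r)$ and $\dist(v,E)>0$. Since $\cp(E)\approx h(t)$, Lemma \ref{lem:sigma}(3) gives
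\begin{equation}\label{eq:seen}
 \sigma_v(E)\approx\frac{g(d(x,v))}{g(t)}\in[\lambda\eps,\lambda].
\end{equation}
In particular, we may assume $\sigma_v(E)\le1/M$.

\step{3} {\em We have $d'(\ph(x),\ph(v))\ge2R'$.} Otherwise $\ph(E)\subset B(\ph(v),3R')$. Removing from $E$ the preimage of a sufficiently small ball about $\ph(v)$, we get a set $F$ which is $r$-small with respect to $(v,\ph(v))$ and satisfies $\cp'(\ph(F))\ge\cp'(\ph(E))/2\gtrsim h'(R')$. By Lemma \ref{lem:sigma}(2) and condition $(M,\delta,r)$ at $(v,\ph(v))$,
\[
 1\lesssim\sigma'_{\ph(v)}(\ph(F))\le M\sigma_v(F)+\delta\lesssim\lambda .
\]
This is impossible for small $\lambda$.

\step{4} {\em Conclusion.} By Step 3 the set $E$ itself is $r$-small with respect to $(v,\ph(v))$, and Lemma \ref{lem:sigma}(3) applies to $\ph(E)$. If $c_0$ is small, then $\delta\le\sigma_v(E)/2$ by \eqref{eq:seen}. Condition $(M,\delta,r)$ now gives
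\[
 \frac{g'\big(d'(\ph(x),\ph(v))\big)}{g'(R')}\approx\sigma'_{\ph(v)}(\ph(E))\approx\sigma_v(E)\approx\frac{g(d(x,v))}{g(t)} .
\]
Divide this relation for $v=y$ by the one for $v=z$.
\end{proof}

\section{Classification of Fine Topologies}\label{sec:app}

We now apply the two abstract theorems to Bessel capacities and to Carnot groups.

\subsection{Blow-up of a Fine Embedding}\label{ss:blow}

Here $X$ and $Y$ are capacity spaces whose underlying metric measure spaces are Carnot groups. This covers both classes of examples.

\begin{proposition}\label{prop:blow}
Assume that $s>0$ and that there is a fine embedding $\ph:U\to Y$. Then $s\theta\le s'\theta'$, and with $\kappa:=s\theta/(s'\theta')$ there are a map $\Phi:X\to Y$ and a constant $K$ such that
\[
 K^{-1}d(a,b)^\kappa\le d'(\Phi(a),\Phi(b))\le Kd(a,b)^\kappa\qquad\text{for all }a,b\in X .
\]
\end{proposition}

\begin{proof}
By Remark \ref{rem:rho} there is $M$ with $|U_M|>0$. Let $F\subset X$ be a finite set with at least two points, and let $\eps>0$ be small in terms of $F$. One of the sets $S$ in Theorem \ref{thm:dist} has positive outer measure. Let $x_0$ be a density point of a hull of $S$. Then $\dist(x_0\Delta_\lambda a,S)=o(\lambda)$ as $\lambda\to0$, for every $a\in F$. For small $\lambda$ we thus get a map $\psi:F\to S$ with
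\[
 \lambda d(a,b)/2\le d(\psi(a),\psi(b))\le2\lambda d(a,b)\qquad\text{for }a,b\in F .
\]
Since $g(r)\approx r^{-s\theta}$ and $\eps$ is small, Theorem \ref{thm:dist}(2) applies to all triples in $\psi(F)$. Put $f:=\ph\circ\psi$. Applying the theorem at most twice we obtain
\begin{equation}\label{eq:four}
 \left(\frac{h'\big(d'(f(a),f(b))\big)}{h'\big(d'(f(\tilde a),f(\tilde b))\big)}\right)^{\theta'}\approx\left(\frac{d(a,b)}{d(\tilde a,\tilde b)}\right)^{s\theta}
\end{equation}
for $a\ne b$ and $\tilde a\ne\tilde b$ in $F$. The constants do not depend on $F$ or $\eps$.

First let $F$ consist of equally spaced points $a_0,\dots,a_N$ on a geodesic segment, and let $r\le\eps$ be the largest of the distances $d'(f(a_{k-1}),f(a_k))$. Then $d'(f(a_0),f(a_N))\le Nr$. If $\eps$ is small in terms of $N$, then $h'(Nr)\le2N^{s'}h'(r)$ by \eqref{eq:h1}. So \eqref{eq:four} gives $N^{s\theta}\lesssim N^{s'\theta'}$ for all $N$, that is, $s\theta\le s'\theta'$.

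In particular $s'>0$, and $h'(r)\approx r^{s'}$. Let $F_1\subset F_2\subset\dots$ be finite sets with dense union, and fix $\tilde a\ne\tilde b$ in $F_1$. Compose the corresponding maps $f_k$ with left translations and dilations of $Y$ so that $f_k(\tilde a)$ is the identity element and $d'(f_k(\tilde a),f_k(\tilde b))=1$. By \eqref{eq:four} we have $d'(f_k(a),f_k(b))\approx d(a,b)^\kappa$ on $F_k$, uniformly in $k$. A subsequence converges pointwise on $\bigcup_kF_k$, and the limit extends continuously to the required map $\Phi$.
\end{proof}

\subsection{Bessel Capacities: Embeddings}\label{ss:embed}

In this and the next two subsections $p,q\in(1,\infty)$, $0<\alpha p\le n$ and $0<\beta q\le m$. We take $X=\R^n_{\alpha,p}$ and $Y=\R^m_{\beta,q}$, so that
\[
 s=n-\alpha p,\qquad\theta=\frac1{p-1},\qquad s'=m-\beta q,\qquad\theta'=\frac1{q-1}.
\]
Suppose that $\ph:U\to Y$ is a fine embedding. So far we know
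\begin{itemize}
\item from Theorem \ref{thm:exp} that $\theta\le\theta'$,
\item from the same theorem that $s=0$ implies $s'=0$, and
\item from Proposition \ref{prop:blow} that for $s>0$ there is a bi-Lipschitz embedding of $(\R^n,|\cdot|^\kappa)$ into $\R^m$, where $\kappa=s\theta/(s'\theta')\le1$.
\end{itemize}
Two more lemmas complete the picture.

\begin{lemma}\label{lem:pq}
We have $p=q$.
\end{lemma}

\begin{proof}
Fix $x\in U$ and a bound at $(x,\ph(x))$. For large $L$ take $E$ from Lemma \ref{lem:conc} with $\delta:=L^{-\theta'}$. Apply Lemma \ref{lem:dust} in $Y$ to $A:=\ph(E)$, and put $F_l:=\ph^{-1}(A_l)$ and $F:=\bigcup_lF_l$. Then $k'(F_l)\lesssim L^{-\theta'}$ and $k'(F)\gtrsim1$. By Lemma \ref{lem:conc}(3) the same estimates hold for $k$. Therefore
\[
 1\lesssim k(F)^{1/\theta}\le\sum_lk(F_l)^{1/\theta}\lesssim L^{1-\theta'/\theta},
\]
and letting $L\to\infty$ we get $\theta'\le\theta$.
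\end{proof}

\begin{lemma}\label{lem:critical}
If $s=0$, then $n\le m$.
\end{lemma}

\begin{proof}
Suppose that $n>m$. Fix $x_0\in U$ and let $r\le1/2$. Assume that an open set $O$ meets every sphere $\partial B(x_0,t)$ with $r/4\le t\le r/2$. By compactness, $O$ contains finitely many radial segments whose intervals of radii form a partition of $[r/4,r/2]$. Let $\nu$ be the length measure on these segments, normalized to total mass $h(r)$. Then $\nu(B(x,t))\le h(r)\min\{1,8t/r\}$, and
\[
 \int_0^1\big(h(r)\min\{1,8t/r\}\big)^\theta\frac{dt}{t}=h(r)^\theta\big(\theta^{-1}+\log(8/r)\big)\lesssim1 .
\]
By (C2) we get $\cp(O)\ge c_2h(r)$, with $c_2>0$ independent of $r$.

Choose $r$ with $\cp(B(x_0,r)\setminus U)<c_2h(r)/2$. Let $(V_k)$ be a countable base of the Euclidean topology of $\R^m$. The sets $W_k:=\ph^{-1}(V_k)$ are finely open. By the Choquet property there are open sets $O_k\supset W_k$ with $\sum_k\cp(O_k\setminus W_k)<c_2h(r)/2$. So $B(x_0,r)\setminus U$ and all $O_k\setminus W_k$ lie in one open set of capacity less than $c_2h(r)$, and this set misses one of the spheres above, say $\Sigma$. Then $\Sigma\subset U$ and $W_k\cap\Sigma=O_k\cap\Sigma$ for all $k$. Thus $\ph|_\Sigma$ is continuous for the Euclidean topologies.

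As $n-1\ge m$, there is a set $\Sigma_0\subset\Sigma$ homeomorphic to $\R^m$. By invariance of domain (Brouwer \cite{Br2}) the set $\ph(\Sigma_0)$ is open in $\R^m$. Hence $\Sigma_0=\ph^{-1}(\ph(\Sigma_0))$ is finely open. But it has measure zero, which contradicts Remark \ref{rem:rho}.
\end{proof}

\begin{theorem}\label{thm:embed}
Let $p,q\in(1,\infty)$, $0<\alpha p\le n$ and $0<\beta q\le m$. These three statements are equivalent.
\begin{enumerate}
\item Some non-empty open subset of $\R^n_{\alpha,p}$ is homeomorphic to a subspace of $\R^m_{\beta,q}$.
\item $\R^n_{\alpha,p}$ is homeomorphic to a subspace of $\R^m_{\beta,q}$.
\item $p=q$, and there is $\kappa\in(0,1]$ with $n-\alpha p=\kappa(m-\beta q)$ such that $(\R^n,|\cdot|^\kappa)$ has a bi-Lipschitz embedding into $\R^m$.
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf(1)$\Rightarrow$(3)}. By Lemma \ref{lem:pq} we have $p=q$. If $s>0$, the rest is Proposition \ref{prop:blow}. If $s=0$, then $s'=0$, and $n\le m$ by Lemma \ref{lem:critical}. So we can take $\kappa=1$.
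{\bf(3)$\Rightarrow$(2)}. Let $\Phi$ be the bi-Lipschitz embedding. Its image is closed, $\Phi$ satisfies (R$_\kappa$) and $\Phi^{-1}$ satisfies (R$_{1/\kappa}$). By Lemma \ref{lem:transport}, applied to both maps at every point, $\Phi$ is a fine embedding.
{\bf(2)$\Rightarrow$(1)} is trivial.
\end{proof}

\begin{corollary}\label{cor:cartan}
If a non-empty open subset of $\R^n_{\alpha,p}$ embeds into $\R^m_{\alpha,q}$, then $p=q$ and $n=m$. In particular, for distinct $n,m\ge2$ Cartan's fine topology on $\R^n$ does not embed into Cartan's fine topology on $\R^m$.
\end{corollary}

\begin{proof}
Theorem \ref{thm:embed} gives $p=q$ and $n\le m$. Theorem \ref{thm:exp} gives $1-\alpha p/m\le1-\alpha p/n$, that is, $m\le n$.
\end{proof}

\subsection{Bessel Capacities: Homeomorphisms}\label{ss:homeo}

We come to the solution of the homeomorphism problem.

\begin{theorem}\label{thm:homeo}
Let $p,q\in(1,\infty)$, $0<\alpha p\le n$ and $0<\beta q\le m$. Assume that a non-empty open subset of $\R^n_{\alpha,p}$ is homeomorphic to an open subset of $\R^m_{\beta,q}$. Then
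\[
 n=m,\qquad\alpha=\beta,\qquad p=q .
\]
\end{theorem}

\begin{proof}
Statement (3) of Theorem \ref{thm:embed} implies $p=q$, $n\le m$ and $s\le s'$. The inverse homeomorphism gives the opposite inequalities.
\end{proof}

If the mapping is also a Euclidean homeomorphism, then preservation of thinness forces analytic regularity.

\begin{theorem}\label{thm:qc}
Let $n\ge2$ and $\alpha p<n$, and let $\ph:\Omega\to\Omega'$ be a bijection between open subsets of $\R^n$ which is a homeomorphism for both the Euclidean and the $(\alpha,p)$-fine topology. Then $\ph$ is locally quasiconformal on a dense open subset of $\Omega$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{thm:dist} with $\eps=1/2$ and all $M\in\N$. By Baire's theorem, the balls $B\subset\Omega$ in which one of the resulting sets $S$ is dense have a dense union. Let $x,y,z$ be points of such a ball with $|x-y|=|x-z|>0$, and approximate them by points of $S$. Since $g(r)\approx r^{-s\theta}$ with $s>0$, we get in the limit $|\ph(x)-\ph(y)|\le H|\ph(x)-\ph(z)|$, where $H$ depends only on $B$. By the metric characterization of quasiconformality (V\"ais\"al\"a \cite[Theorem 34.1]{Va}), $\ph|_B$ is quasiconformal.
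\end{proof}

\subsection{Bessel Capacities: A Single Point}\label{ss:point}

Next we determine how much of the triple $(n,\alpha,p)$ is seen by the neighbourhoods of one point.

\begin{lemma}\label{lem:digits}
Let $p=q$ and $\alpha/n=\beta/m$. Then there is an injection $f:\R^n\to\R^m$ with $f(0)=0$ which preserves thinness at $(0,0)$.
\end{lemma}

\begin{proof}
Put $\kappa:=n/m$, so that $s=\kappa s'$. Fix a bijection from $\{0,\dots,2^m-1\}^n$ onto $\{0,\dots,2^n-1\}^m$ which sends $0$ to $0$. For $x\in[0,1)^n$ take the standard expansions of the coordinates in base $2^m$, apply the bijection to each vector of digits, and read the result in base $2^n$. This defines a Borel map $u:[0,1)^n\to[0,1]^m$ with $|u(x)|\approx|x|^\kappa$. For each $k$ the digits give a bijection between the dyadic cubes of side length $2^{-mk}$ in $[0,1)^n$ and those of side length $2^{-nk}$ in $[0,1)^m$, and $u$ maps each cube into the closure of its partner. Hence $u$ satisfies (R$_\kappa$), and the image of a set of diameter at most $t$ is covered by boundedly many sets of diameter at most $t^\kappa$.

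Classify the points of $[0,1)^n$ according to which of the $m$ resulting digit sequences are eventually equal to $2^n-1$. On each class $u$ is injective. So $(-1,1)^n$ splits into $L=2^{n+m}$ Borel sets $D_l$ on each of which $\tilde u(x):=u(|x_1|,\dots,|x_n|)$ is injective. Divide every interval $[2^k,2^{k+1})$, $k\in\mathbb{Z}$, into $L$ equal half-open parts, and let $\psi_l$ map the interval affinely and increasingly onto its $l$-th part. Put $v_l(y):=\psi_l(|y|)\,y/|y|$ and $v_l(0):=0$. These maps are injective, their images meet only at $0$, and $|v_l(y)|\approx|y|$. They are uniformly bi-Lipschitz on the shells $\{2^k\le|y|<2^{k+1}\}$. A set of diameter at most $t$ either lies in $B(0,3t)$ or meets at most two shells. Therefore $v_l$ and $v_l^{-1}$ satisfy (R$_1$).

Define $f:=v_l\circ\tilde u$ on $D_l$. This is a Borel injection on $(-1,1)^n$, so its image and its inverse are Borel as well. We have $|f(x)|\approx|x|^\kappa$, the map $f$ satisfies (R$_\kappa$), and $f^{-1}$ satisfies (R$_{1/\kappa}$). By Lemma \ref{lem:transport}, $f$ preserves thinness at $(0,0)$. Extend $f$ by any injection of the rest of $\R^n$ into the complement of a large ball.
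\end{proof}

\begin{theorem}\label{thm:point}
Let $p,q\in(1,\infty)$, $0<\alpha p\le n$ and $0<\beta q\le m$. There is a bijection of $\R^n$ onto $\R^m$ which carries the neighbourhood filter of $0$ in $\R^n_{\alpha,p}$ onto the neighbourhood filter of $0$ in $\R^m_{\beta,q}$ if and only if
\[
 p=q\qquad\text{and}\qquad\alpha/n=\beta/m .
\]
In particular, for Cartan's topologies the neighbourhood filter of one point determines the dimension.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:known}(3) the bijections in question are those which fix $0$ and preserve thinness at $(0,0)$. Theorem \ref{thm:exp}, applied to such a bijection and to its inverse, gives $\theta=\theta'$ and $s/n=s'/m$. These are the stated conditions.

Conversely, Lemma \ref{lem:digits} provides injections $f_1:\R^n\to\R^m$ and $f_2:\R^m\to\R^n$ which fix $0$ and preserve thinness there. The Schr\"oder--Bernstein construction yields a set $A\subset\R^n$ and a bijection which equals $f_1$ on $A$ and $f_2^{-1}$ on $\R^n\setminus A$. It fixes $0$. It preserves thinness at $(0,0)$, because a union of two sets is thin if and only if both are thin.
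\end{proof}

\subsection{Carnot Groups: Embeddings and Homeomorphisms}\label{ss:groups}

We use the following form of Pansu's theorem \cite{Pa}. If $\Phi:G\to G'$ is a Lipschitz map between Carnot groups, then for almost every $x$ the maps $a\mapsto\Delta_{1/\lambda}(\Phi(x)^{-1}\Phi(x\Delta_\lambda a))$ converge as $\lambda\to0$ to a continuous group homomorphism which commutes with the dilations.

\begin{theorem}\label{thm:carnot}
Let $G$ and $G'$ be Carnot groups of homogeneous dimensions $Q$ and $Q'$, equipped with the $p$-fine and the $q$-fine topology, where $1<p<Q$ and $1<q<Q'$. Let $U\subset G$ be non-empty and finely open. Assume one of the following.
\begin{enumerate}
\item $p=q$, and $U$ is homeomorphic to a subspace of $G'$.
\item $U$ is homeomorphic to a finely open subset of $G'$.
\end{enumerate}
Then $p=q$, and $G$ and $G'$ are isomorphic as Carnot groups.
\end{theorem}

\begin{proof}
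By Lemma \ref{lem:carnot} the abstract theorems apply. In case (2), Theorem \ref{thm:exp} for the homeomorphism and for its inverse gives $p=q$. So it suffices to treat case (1). Theorem \ref{thm:exp} gives $1-p/Q'\le1-p/Q$, and Proposition \ref{prop:blow} gives $Q-p\le Q'-p$. Hence $Q=Q'$ and $\kappa=1$, so there is a bi-Lipschitz embedding $\Phi:G\to G'$. A Pansu differential of $\Phi$ is again bi-Lipschitz. It therefore induces an injective Lie algebra homomorphism which maps each layer $V_i$ into $V'_i$. Since $\sum_i i\dim V_i=\sum_i i\dim V'_i$, this homomorphism is bijective.
\end{proof}

\section{Examples and Remarks}\label{sec:ex}

\begin{example}{\bf(Isomorphic filters, different topologies)}
The spaces $\R^4_{1,2}$ and $\R^2_{1/2,2}$ carry the fine topologies of Brownian motion in $\R^4$ and of the Cauchy process in the plane. By Theorem \ref{thm:point} their neighbourhood filters are isomorphic. By Theorem \ref{thm:homeo} no non-empty open subset of one is homeomorphic to an open subset of the other. So Theorem \ref{thm:homeo} cannot be obtained by an argument at one point.
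\end{example}

\begin{example}{\bf(Hyperplanes and snowflakes)}
Theorem \ref{thm:embed} with $\kappa=1$ recovers the familiar fact that $\R^n_{\alpha,p}$ sits in $\R^{n+1}_{\alpha+1/p,p}$ as a hyperplane. Thus the equality of the orders in Corollary \ref{cor:cartan} is needed. For $0<\kappa<1$ the space $(\R^n,|\cdot|^\kappa)$ has a bi-Lipschitz embedding into $\R^m$ for all large $m$ (Assouad \cite{As}), which gives further fine embeddings. The least such $m$ is a question of metric geometry which we do not address.
\end{example}

\begin{example}{\bf(The Heisenberg group)}
The first Heisenberg group is homeomorphic to $\R^3$, and for $p=2$ it is a capacity space of the same type $(4,2,1)$ as $\R^4$. By Theorem \ref{thm:carnot} the fine topology of its sub-Laplacian embeds neither into $\R^3_{1,2}$ nor into $\R^4_{1,2}$.
\end{example}

\begin{example}{\bf(An exceptional point)}
Let $n\ge2$ and $\alpha p<n$. The balls $B_k:=B(2^{-k}e_1,8^{-k})$, $k\ge1$, are disjoint, and their union is thin at $0$. Let $\ph$ be the identity outside these balls. On $B_k$ let it be a diffeomorphism of $B_k$ which is the identity near $\partial B_k$ and has linear dilatation at least $k$ at some point. Away from $0$ the map is locally bi-Lipschitz, and $\ph(E)$ differs from $E$ only inside $\bigcup_kB_k$. So $\ph$ is a Euclidean and a fine homeomorphism, but it is not quasiconformal near $0$. The dense open set in Theorem \ref{thm:qc} cannot be replaced by $\Omega$.
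\end{example}

\begin{remark}
Theorem \ref{thm:qc} fails for $\alpha p=n$. In this case Lemma \ref{lem:transport} holds for every $\kappa$, and convergence of the Wiener integral is not affected by a substitution $t\mapsto t^\kappa$. Hence every locally bi-H\"older homeomorphism is a fine homeomorphism. An example is $x\mapsto(u(x_1),x_2,\dots,x_n)$, where $u$ is the distribution function of a biased Bernoulli measure on $[0,1]$, continued by $u(t+1)=u(t)+1$. Since $u$ is singular, this map is not quasiconformal on any open set.
\end{remark}

\end{document}
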